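# Tight Bounds on Anarchy and Stability in Euclidean Network Design

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the geometric network creation game, $n$ selfish agents buy incident edges at $\alpha$ times their length and pay for their network distances to all other agents. For agents in $\mathbb R^d$, the Price of Anarchy was known only to lie between $\Omega(\alpha^{2/3})$ and $O(\alpha)$. The only lower bound on the Price of Stability was that it exceeds $1$.

We determine the Price of Anarchy up to an absolute constant for every $n$, every $d$, every $\alpha\ge1$ and every norm. It is
$$\Theta\Big(\min\Big\{n,\ \Big(1+\frac\alpha n\Big)\Big(1+\frac{\alpha}{n^{1/d}}\Big)\Big\}\Big),$$
and its maximum over $n$ is $\Theta(\alpha^{2d/(2d+1)})$. We then show that the best equilibrium can be as bad as the worst. In every Euclidean dimension $d\ge2$, the Price of Stability has the same order as the Price of Anarchy once $n\ge\alpha^{2d/(d+1)}$. In general metrics it equals the Price of Anarchy, $\frac{\alpha+2}2$, for all large $\alpha$. We also prove, for $d\ge3$, the conjecture of Friedemann et al. that computing a social optimum is NP-hard.

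## 1 Introduction

A network whose parts belong to selfish agents lasts only if no agent gains by rebuilding her part. The basic question about such networks is how much this requirement costs. If the agents are left alone, they may end up in the worst equilibrium, and the loss is measured by the Price of Anarchy (PoA) [11]. If a designer may propose a network, the agents can be led to the best equilibrium, and the loss is measured by the Price of Stability (PoS) [2].

We study both quantities in the model of Bilò et al. [3], where agents are points and the price of an edge is proportional to its length. Two questions about this model are central. Does low-dimensional geometry limit the damage done by selfishness? Can a designer avoid the damage by choosing the right equilibrium? We answer the first with a tight formula, and the second in the negative.

### 1.1 Related Work

Network creation games go back to Fabrikant et al. [6], whose edges all have unit length. For that game, Albers et al. [1] bounded the cost of an equilibrium by means of a shortest path tree, and Demaine et al. [5] bounded its diameter by growing balls.

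Bilò et al. [3] introduced edge lengths. They proved that the PoA on metric instances is exactly $\frac{\alpha+2}2$. They also showed that tree metrics, which include points on a line, always have an optimal equilibrium. They named the analysis of the PoS as the next step.

Our starting point is the work of Friedemann et al. [8] on the Euclidean case. They showed that the PoA is $\Omega(\alpha^{2/3})$ in every dimension and $\Theta(\alpha)$ if the dimension is unrestricted, and that the PoS exceeds $1$. They proved that computing a social optimum is NP-hard on metric instances, and conjectured the same for Euclidean ones. We know of no later improvement of these results. Gawendowicz et al. [9] studied a bilateral variant with coalitions.

The expensive equilibria in [3, 8] are stars with a remote center, and ours are too. Our PoS proof uses a planar configuration of clusters on which improving moves cycle. Moscibroda et al. [13] used a configuration of this kind in a different game.

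### 1.2 Model and Notation

An instance is a set $P$ of $n\ge2$ agents with a metric $w$, together with a parameter $\alpha>0$. As in [8], agents may share a location. In Euclidean instances, $P\subset\mathbb R^d$ and $w$ is the Euclidean distance.

Agent $u$ chooses a set $S_u\subseteq P\setminus\{u\}$ and buys the undirected edge $uv$, of length $w(u,v)$, for each $v\in S_u$. Let $G$ be the resulting network, $w(G)$ its total length, and $d_G$ its shortest path distance. For $Z\subseteq P$, write $w(u,Z)=\sum_{z\in Z}w(u,z)$ and $d_G(u,Z)=\sum_{z\in Z}d_G(u,z)$. The cost of $u$ is
$$\mathrm{cost}(u)=\alpha\, w(u,S_u)+d_G(u,P).$$
The social cost $\mathrm{SC}(G)$ is the sum of all agents' costs, and $\mathrm{OPT}$ is its minimum. A *Nash equilibrium* (NE) is a strategy profile in which no agent can lower her cost by changing her strategy. Every NE is connected.

Let $\mathrm{mst}(Z)$ be the length of a minimum spanning tree of $Z$ under $w$. Then
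$$\mathrm{OPT}\ge\alpha\cdot\mathrm{mst}(P)\qquad\text{and}\qquad \mathrm{OPT}\ge\sum_{u\in P}w(u,P).\tag{1}$$

For an instance that has a NE, divide the cost of its worst NE, or of its best NE, by $\mathrm{OPT}$. We denote the suprema of these two ratios over such instances with $n$ agents in $\mathbb R^d$ by $\mathrm{PoA}(n,\alpha,d)$ and $\mathrm{PoS}(n,\alpha,d)$. Unless stated otherwise, hidden constants are absolute. In particular, they do not depend on $d$.

### 1.3 Our Contribution

| Quantity | Previously [3, 8] | This paper |
|---|---|---|
| PoA in $\mathbb R^d$, given $n$ | $O(\alpha)$ | tight formula (Thm. 4.2) |
| PoA in $\mathbb R^d$, worst $n$ | $\Omega(\alpha^{2/3})$, $O(\alpha)$ | $\Theta(\alpha^{2d/(2d+1)})$ (Cor. 4.3) |
| PoS in $\mathbb R^d$, $d\ge2$ | $>1$ | $\Theta(\mathrm{PoA})$ for $n\ge\alpha^{2d/(d+1)}$ (Cor. 4.8) |
| PoS, Euclidean, unrestricted $d$ | $>1$ | in $[\frac{\alpha+1}2,\frac{\alpha+2}2]$ for $\alpha\ge10^6$ (Thm. 5.1) |
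| PoS, metric | $>1$ | exactly $\frac{\alpha+2}2$ for $\alpha\ge10^6$ (Thm. 5.1) |
| Social optimum in $\mathbb R^d$ | conjectured NP-hard | NP-hard for $d\ge3$ (Thm. 2.1) |

Thus the PoA depends on the dimension. It is $\Theta(\alpha^{2/3})$ on the line and $\Theta(\alpha^{4/5})$ in the plane, and it is linear in $\alpha$ only when $d=\Omega(\log\alpha)$. It is constant whenever $n\ge\alpha^d$. The key observation is that, in a NE, nearby agents have similar distance vectors. We sum this inequality along a minimum spanning tree of the *points*, which need not be part of the network.

For the PoS we must control all equilibria of an instance. We place a small planar gadget next to a large cloud of agents. If the cloud is connected efficiently, some agent of the gadget always has an improving move. If the cloud is attached to the gadget as a wasteful star, everything is stable.

In contrast, we show that for $\alpha\ge4n^2$ every metric instance has a NE of cost at most $\frac32\mathrm{OPT}$ (Theorem 3.1).

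## 2 Social Optimum

We first prove Conjecture 1 of [8] for $d\ge3$.

**Theorem 2.1.** *For every fixed $d\ge3$ and every fixed rational $\alpha>0$, computing a social optimum in $\mathbb R^d$ is NP-hard.*

*Proof.* Finding a minimum dominating set is NP-hard for grid graphs [4], that is, for finite sets $\Gamma\subset\mathbb Z^2$ in which points at distance $1$ are adjacent. Let $k=|\Gamma|$, and let $g$ be the domination number. After shrinking runs of empty rows and columns, we may assume $\Gamma\subseteq[0,2k]^2$.

For nonempty $D\subseteq\Gamma$, let
$$F(D)=\tfrac54|D|+\sum_{p\in\Gamma}\min_{q\in D}w(p,q).$$
An undominated point is at distance at least $\sqrt2>\frac54$ from $D$, so adding it to $D$ decreases $F$. A dominating set has $F(D)=k+|D|/4$. Hence $\min F=k+g/4$.

Put $M=\lceil100(\alpha+1)k^3\rceil$ and $R=5M/(2\alpha)$. The instance consists of $\Gamma\times\{0\}$ and $M$ agents at $z=(0,0,R)$.

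Consider a connected network $G$, and let $D$ be the set of grid points with an edge to $z$. These edges cost at least $\alpha R|D|=2M\cdot\frac54|D|$. Every path from $p\in\Gamma$ to $z$ has length at least $R+\min_{q\in D}w(p,q)$. Therefore
$$\mathrm{SC}(G)\ge2M\big(kR+F(D)\big).$$

Conversely, build all edges within $\Gamma$, all edges within $z$, and one edge to $z$ from each point of a minimum dominating set. Edges and distances within $\Gamma$ cost at most $3(\alpha+1)k^3$. Each edge to $z$ is longer than $R$ by at most $4k^2/R$, which adds at most $(\alpha+2M)\cdot4k^3/R\le4\alpha k^3$ to the cost. So
$$\mathrm{OPT}<2M(kR+k+g/4)+M/4.$$

The set $D$ of an optimal network thus has $F(D)<k+g/4+1/8$. Adding undominated points one at a time turns it into a dominating set of size less than $g+\frac12$. ∎

## 3 Nash Equilibrium

The results of this section hold in every metric.

### 3.1 Existence

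Friedemann et al. [8] proved that a NE exists if $\alpha$ is large compared with the aspect ratio of $P$. The next guarantee does not depend on the aspect ratio, and it also bounds the cost. The proof uses the single-source cost-distance objective [12] as a potential.

**Theorem 3.1.** *If $\alpha\ge4n^2$, then there is a NE of cost at most $\frac32\mathrm{OPT}$.*

*Proof.* Fix a root $r$, and let $T$ minimize $\Phi(T)=\alpha w(T)+d_T(r,P)$ over all connected networks. Passing to a shortest path tree does not increase $\Phi$, so we may take $T$ to be a tree. Let every agent buy the edges to her children.

Agent $u$ separates her descendants from the other agents, so her choices on the two sides contribute independently to her cost. Changing her edges to descendants changes her cost and $\Phi$ by the same amount. Hence it does not help.

It remains to consider new edges to non-descendants. A shortest path from $u$ uses at most one of them, so it suffices to consider a single edge $uv\notin T$. Let $\ell=d_T(u,v)$. The longest edge $e$ on the $u$–$v$ path has $w(e)\ge\ell/n$. Replacing $e$ by $uv$ increases each distance from $r$ by at most $2\ell$. By minimality,
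$$\alpha\ell/n\le\alpha w(u,v)+2n\ell,$$
and so $\ell\le2n\,w(u,v)$. Buying $uv$ therefore gains at most $n\ell\le\alpha w(u,v)$, and $T$ is a NE.

Finally, $\mathrm{SC}(T)\le(\alpha+n^2)w(T)$ and $\alpha w(T)\le\Phi(T)\le(\alpha+n)\,\mathrm{mst}(P)$. By (1), $\mathrm{SC}(T)/\mathrm{OPT}\le(1+n^2/\alpha)(1+n/\alpha)<\frac32$. ∎

### 3.2 Structure

Throughout this subsection, $G$ is a NE.

**Lemma 3.2.** *For all $u,v\in P$ and all nonempty $Z\subseteq P$,*

*(a)* $\ \sum_{z\in Z}|d_G(u,z)-d_G(v,z)|\le(2\alpha+|Z|)\,w(u,v)$,

*(b)* $\ d_G(u,v)\le2\,d_G(v,Z)/|Z|+(1+\alpha/|Z|)\,w(u,v)$.

*Proof.* Agent $u$ does not gain by buying $uv$, so
$$\sum_{z\in Z}\max\{0,\ d_G(u,z)-d_G(v,z)-w(u,v)\}\le\alpha\,w(u,v).$$
Adding the same inequality with $u$ and $v$ exchanged gives (a). Substituting $d_G(u,z)-d_G(v,z)\ge d_G(u,v)-2d_G(v,z)$ gives (b). ∎

With $Z=\{v\}$, part (b) is the bound $d_G\le(\alpha+1)w$ from [3]. In particular, agents at the same location have network distance $0$. The next lemma improves on this bound by a factor of order $\min\{|Z|,\alpha\}$ when it is applied along a spanning tree.

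**Lemma 3.3.** *Every nonempty $Z\subseteq P$ contains an agent $r$ with*
$$\max_{x\in Z}d_G(r,x)\le\Big(1+\frac{2\alpha}{|Z|}\Big)\mathrm{mst}(Z).$$

*Proof.* Let $T$ be a minimum spanning tree of $Z$ under $w$, and fix $z\in Z$. The function $d_G(\cdot,z)$ vanishes at $z$. Telescoping along the paths of $T$ gives
$$\max_{x\in Z}d_G(x,z)\le\sum_{uv\in T}|d_G(u,z)-d_G(v,z)|.$$
Sum over $z\in Z$ and apply Lemma 3.2(a) to each edge of $T$. The total is at most $(2\alpha+|Z|)\,\mathrm{mst}(Z)$, and some $z$ is at most average. ∎

The last lemma is the shortest path tree argument of Albers et al. [1]; see also [9].

**Lemma 3.4.** *For every $r\in P$,*
$$\mathrm{SC}(G)\le\alpha\min\{d_G(r,P),\ n\cdot\mathrm{mst}(P)\}+2n\,d_G(r,P).$$

*Proof.* Let $T$ be a shortest path tree of $G$ rooted at $r$, and assign each edge of $T$ to one agent who buys it. If $u$ keeps only her assigned edges, the network still contains $T$. Her distance cost is then at most $n\,d_G(r,u)+d_G(r,P)$. This deviation is not improving, so summing over $u$ gives $\mathrm{SC}(G)\le\alpha w(T)+2n\,d_G(r,P)$.

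Charging each edge of $T$ to its lower endpoint shows $w(T)\le d_G(r,P)$. Also, no edge is longer than $\mathrm{mst}(P)$. ∎

## 4 Price of Anarchy and Price of Stability

### 4.1 Price of Anarchy

In this subsection, $\mathbb R^d$ may carry any norm. We need three standard facts. Part (b) is a form of Few's theorem [7], and part (c) is in the spirit of [10].

**Lemma 4.1.** *Let $B$ be a ball of radius $\rho$ in $\mathbb R^d$, and let $m\ge1$.*

*(a) $B$ contains $m$ points at pairwise distance at least $\rho m^{-1/d}$.*

*(b) Any $m$ points in $B$ have a spanning path of length at most $16\rho m^{1-1/d}$.*

*(c) Any $m$ points in $B$ have a network of length at most $48\rho m^{1-1/d}$ and diameter at most $6\rho$.*

*Proof.* (a) Choose the points greedily. By volume, fewer than $m$ balls of radius $\rho m^{-1/d}$ cannot cover $B$.

(b) This is clear for $d=1$, so let $d\ge2$. If $j\ge2$ points of $B$ have minimum distance $s$, then the open balls of radius $s/2$ around them are disjoint and lie in a ball of radius $2\rho$. Hence $s\le4\rho j^{-1/d}$. Repeatedly join a closest pair and discard one of its points. This yields a spanning tree of length at most $4\rho\sum_{j=2}^mj^{-1/d}\le8\rho m^{1-1/d}$. Shortcut a traversal of this tree.

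(c) Cut the path greedily into at most $1+16m^{1-1/d}$ pieces of length at most $\rho$. Add an edge from the start of the path to the start of each later piece. ∎

**Theorem 4.2.** *For all $n\ge2$, $d\ge1$ and $\alpha\ge1$, and for every norm on $\mathbb R^d$,*
$$\mathrm{PoA}(n,\alpha,d)=\Theta\Big(\min\Big\{n,\ \Big(1+\frac\alpha n\Big)\Big(1+\frac\alpha{n^{1/d}}\Big)\Big\}\Big).$$

*Proof.* Let $G$ be a NE. We prove the two upper bounds and then the lower bound.

*Upper bound by the second term.* Let $c\in P$ minimize $w(c,P)$, and write $w(c,P)=n\mu$. By (1), $\mathrm{OPT}\ge n^2\mu$. The number $m$ of agents within distance $2\mu$ of $c$ is at least $n/2$. By Lemma 4.1(b), these agents have a spanning path of length at most $32\mu m^{1-1/d}$.

Put $k=\min\{m,\lceil\alpha\rceil\}\le2\alpha$. The path contains $\lfloor m/k\rfloor\ge m/(2k)$ disjoint blocks of $k$ consecutive agents. The shortest block $Z$ satisfies
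$$\mathrm{mst}(Z)\le64\mu k\,m^{-1/d}\le128\mu k\,n^{-1/d}.$$
By Lemma 3.3, some $r\in Z$ has network distance at most $512\alpha\mu n^{-1/d}$ to every agent of $Z$. Since $\alpha/k\le1+2\alpha/n$, Lemma 3.2(b) gives, for every $u\in P$,
$$d_G(u,r)\le1024\,\alpha\mu n^{-1/d}+(2+2\alpha/n)\,w(u,r).$$
We have $w(r,P)\le3n\mu$ and $\alpha/n\le\alpha n^{-1/d}$. Summing over $u$ thus yields $d_G(r,P)=O\big(n\mu(1+\alpha n^{-1/d})\big)$. By Lemma 3.4,
$$\mathrm{SC}(G)\le(\alpha+2n)\,d_G(r,P)=O\big((1+\alpha/n)(1+\alpha n^{-1/d})\big)\cdot n^2\mu.$$

*Upper bound by $n$.* If $n>\alpha$, the second term is at most $4n$, and we are done. If $n\le\alpha$, Lemma 3.3 with $Z=P$ gives an agent $r$ with $d_G(r,P)\le3\alpha\,\mathrm{mst}(P)$. Lemma 3.4 and (1) then give $\mathrm{SC}(G)\le7n\alpha\,\mathrm{mst}(P)\le7n\,\mathrm{OPT}$.

*Lower bound.* Let $m=n-1$ and $\delta=m^{-1/d}$. If $(\alpha+1)\delta<6$, the claimed bound is $\Theta(1)$, and collinear points give ratio at least $1$. So assume $(\alpha+1)\delta\ge6$.

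Place $m$ agents in the unit ball at pairwise distance at least $\delta$. Place one more agent $u$ at distance $(\alpha+1)\delta/2-1$ from the center, and let her buy edges to all others. She cannot drop any of them. An edge between two leaves $x,y$ shortens only their mutual distance, which is at most $(\alpha+1)\delta\le(\alpha+1)w(x,y)$. So this star is a NE.

Each edge of the star has length at least $(\alpha+1)\delta/2-2\ge\alpha\delta/6$. Hence its social cost is at least
$$(\alpha+2m)\,m\,\alpha\delta/6\ge(\alpha+n)\,n\,\alpha\delta/12.$$
The network of Lemma 4.1(c), together with one edge to $u$, shows that $\mathrm{OPT}=O\big((\alpha+n)\alpha\delta+n^2\big)$. The ratio is therefore $\Omega(\min\{n,(1+\alpha/n)\alpha\delta\})$. Since $\alpha\delta\ge3$, we have $2\alpha\delta\ge1+\alpha n^{-1/d}$, which completes the proof. ∎

**Corollary 4.3.** *For $\alpha\ge1$, the PoA in $\mathbb R^d$, maximized over $n$, is $\Theta(\alpha^{2d/(2d+1)})$.*

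*Proof.* In Theorem 4.2, the first term increases with $n$ and the second decreases. At $n=\alpha^{2d/(2d+1)}$, the second is $\Theta(\alpha^2n^{-1-1/d})=\Theta(n)$. ∎

### 4.2 Price of Stability

Assume $\alpha\ge10^6$ until Theorem 4.7.

**The gadget.** Take four *sites* in the Euclidean plane:
$$b=(0,0),\qquad t=(24,0),\qquad a=\big(\tfrac{101}{48},\,y_a\big),\qquad h=\big(\tfrac{251}{48},\,y_h\big).$$
Here $y_a\approx2.138$ and $y_h\approx-2.942$ are chosen so that $w(a,b)=3$ and $w(b,h)=6$. The six distances are as follows.

| $ab$ | $bh$ | $at$ | $ht$ | $bt$ | $ah$ |
|---|---|---|---|---|---|
| $3$ | $6$ | $22$ | $19$ | $24$ | $\approx5.965$ |

The gadget $Q$ has one agent at $a$, one at $b$, $\lceil\alpha/8\rceil$ agents at $h$, and $\lceil10\alpha\rceil$ agents at $t$.

The two routes from $b$ to $t$ through $a$ and through $h$ both have length $25$. This tie produces a cycle. Agent $b$ buys $bh$ to reach $t$. Then $a$ buys $ab$ as a shortcut to $h$. Now $b$ reaches $t$ for free and drops $bh$, which makes $ab$ useless to $a$. However, $a$ can drop $ab$ only if $b$ has some other connection, and an efficiently connected cloud provides one.

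**The cloud.** Consider a metric instance $P=Q\cup X$. We call $X$ a *cloud* if the following hold for all distinct sites $p,q$ and all distinct $x,y\in X$:

- **(C1)** $990\le w(p,x)\le1010$.
- **(C2)** $w(p,q)+w(q,x)\ge w(p,x)+\frac12$.
- **(C3)** $w(x,y)\le\frac1{64}$ and $|X|\ge5000\alpha$.
- **(C4)** $w(x,t)+w(t,y)\le(\alpha+1)\,w(x,y)$.

**Lemma 4.4.** *If $X$ is a cloud, then $Q\cup X$ has a NE.*

*Proof.* One agent at $h$ buys edges of length $0$ to the other agents at $h$. One agent $u$ at $t$ buys edges to that agent and to all agents not at $h$.

All network distances from $u$ equal the metric distances. Each of her edges is a bridge to agents at a single location. So she cannot improve.

Every other agent $v$ pays nothing for edges, so she can only improve by adding some. As before, it suffices to consider a single edge $vy$ to another location. This edge shortens only her distances to the agents located at $y$, each by
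$$\Delta=w(v,t)+w(t,y)-w(v,y)\le2\min\{w(v,t),w(y,t)\}.$$

- If $y$ is at $t$, then $\Delta=0$.
- If $y$ is at $h$, the total gain is at most $38\lceil\alpha/8\rceil<5.9\alpha<\alpha w(v,y)$.
- If $v,y\in X$, then $\Delta\le\alpha w(v,y)$ by (C4).
- Otherwise $y$ is alone at her location, and $\Delta\le48<3\alpha\le\alpha w(v,y)$.

In no case does $v$ gain. ∎

**Lemma 4.5.** *If $X$ is a cloud, then in every NE $G$ of $Q\cup X$ there are $x,y\in X$ with $d_G(x,y)>\frac18$.*

*Proof.* Suppose that $d_G(x,y)\le\frac18$ for all $x,y\in X$. Agents at the same site have network distance $0$, so we may speak of network distances between sites. Call an edge between two different sites a *link*. We first reduce the game to a choice of links, and then rule out every choice.

*Every site has an edge to $X$.* Suppose that site $p$ has none, and fix $x\in X$. Every path from $p$ to some $y\in X$ visits another site. By (C2) and (C3), its length is at least $w(p,x)+\frac12-\frac1{64}$. If an agent at $p$ buys an edge to $x$, her distance to each $y\in X$ becomes at most $w(p,x)+\frac18$. She gains at least $|X|/4\ge1250\alpha$ and pays at most $1010\alpha$, a contradiction.

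*Links do not affect distances to $X$.* Site $p$ reaches each $y\in X$ without links, by a path of length at most $w(p,y)+\frac1{64}+\frac18$. By (C2), every path from $p$ to $y$ that uses a link is longer than this. Moreover, any two sites are joined without links by a path of length at most $2021$. Every path between two sites that meets $X$ has length at least $1980$.

*Reduced cost.* For an agent $v$ at site $p$, define
$$\varphi(v)=(\text{total length of the links bought by }v)+10\,d_G(p,t)+\tfrac18\,d_G(p,h).$$
Suppose that $v$ changes only her links. Then $\mathrm{cost}(v)/\alpha-\varphi(v)$ changes only through the two single agents $a,b$ and the rounding of the two group sizes. The change is at most $4\cdot2021/\alpha<1$. Hence **no agent can decrease $\varphi$ by $1$ or more by changing her links.** We use this to determine which links are present.

1. *Link $at$ is present.* Otherwise $d_G(a,t)\ge\min\{3+24,\ 5.9+19\}=24.9$. Buying $at$ would change $\varphi(a)$ by at most $22-10\cdot2.9=-7$.

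2. *Link $ht$ is present.* Otherwise $d_G(h,t)\ge\min\{6+24,\ 5.9+22\}=27.9$. Buying $ht$ would change $\varphi$ by at most $19-10\cdot8.9<-1$ for an agent at $h$.

3. *Link $ah$ is absent.* Deleting it saves its owner more than $5.9$ and does not affect her distance to $t$. Her distance to $h$ grows by at most $22+19-5.9=35.1$, which costs less than $4.4$.

4. *Link $bt$ is absent.* An owner at $t$ could delete it without affecting her distance to $t$ or $h$. If $b$ owns it, she can replace it by $bh$ and save at least $18$. Her distance to $t$ grows by at most $1$, which costs at most $10$, and her distance to $h$ does not grow.

Only $ab$ and $bh$ remain, and there are four cases.

- *Neither is present.* Then $d_G(b,t)\ge1980$. Agent $b$ buys $bh$ and reduces this distance to $25$, so $\varphi(b)$ drops by far more than $1$.

- *Only $bh$ is present.* Agent $a$ buys $ab$, which reduces $d_G(a,h)$ from $41$ to $9$. The change in $\varphi(a)$ is $3-32/8=-1$.

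- *Both are present.* An owner of $bh$ deletes it. If she is at $h$, then $\varphi$ changes by $-6$. If she is $b$, then $d_G(b,t)$ remains $25$, while $d_G(b,h)$ grows from $6$ to at most $44$. The change is at most $-6+38/8<-1$.

- *Only $ab$ is present.* If $a$ owns it, she deletes it and $\varphi(a)$ changes by $-3$. If $b$ owns it, she replaces it by $bh$. Then $d_G(b,t)$ remains $25$, while $d_G(b,h)$ falls from $44$ to $6$. The change is $3-38/8<-1$.

Each case is a contradiction. ∎

A single long distance inside the cloud forces long distances throughout it.

**Corollary 4.6.** *Let $X$ be a cloud and let $G$ be a NE of $Q\cup X$. Then $d_G(v,Z)>|Z|/64$ for every $v\in X$ and every $Z\subseteq X$ with $|Z|\ge\alpha$.*

*Proof.* Otherwise Lemma 3.2(b) and (C3) give $d_G(x,v)\le\frac2{64}+\frac2{64}=\frac1{16}$ for all $x\in X$. This contradicts Lemma 4.5. ∎

**Theorem 4.7.** *For all $n\ge2$, $d\ge2$ and $\alpha\ge1$, in the Euclidean norm,*
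$$\mathrm{PoS}(n,\alpha,d)=\Omega\Big(\min\Big\{\frac n\alpha,\ \frac\alpha{n^{1/d}}\Big\}\Big).$$

*Proof.* Since the PoS is at least $1$, we may assume that both terms are at least $10^6$. In particular, $\alpha\ge10^6$. Put $M=n-|Q|\ge n/2$ and $\rho=2020M^{1/d}/\alpha\le\frac1{128}$.

Place the gadget in the first two coordinates. By Lemma 4.1(a), the ball of radius $\rho$ around $o=(24,1000,0,\dots,0)$ contains a set $X$ of $M$ points at pairwise distance at least $2020/\alpha$. Conditions (C1), (C3) and (C4) are immediate.

To check (C2), let $y_p$ be the second coordinate of site $p$. Then
$$1000-y_p\le w(p,o)\le1000-y_p+0.3.$$
For distinct sites we have $w(p,q)-|y_p-y_q|>0.85$; the smallest values occur for $ab$ and $ah$. Hence, for all $x\in X$,
$$w(p,q)+w(q,x)-w(p,x)>0.85-0.3-2\rho>\tfrac12.$$

So $X$ is a cloud, and the instance has a NE by Lemma 4.4. By Corollary 4.6 with $Z=X$, every NE costs at least $M^2/64$.

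For comparison, connect $X$ as in Lemma 4.1(c), connect $Q$ by a star, and add one edge between the two parts. The edges cost $O(\alpha\rho M+\alpha)$. Distances within $X$ sum to $O(\rho M^2)$, and all other distances sum to $O(\alpha n)$. Thus $\mathrm{OPT}=O(\rho n^2+\alpha n)$, and the ratio is $\Omega(\min\{1/\rho,\ n/\alpha\})$. ∎

**Corollary 4.8.** *Let $d\ge2$ and $\alpha\ge1$. If $n\ge\alpha^{2d/(d+1)}$, then both $\mathrm{PoS}(n,\alpha,d)$ and $\mathrm{PoA}(n,\alpha,d)$ are $\Theta(1+\alpha n^{-1/d})$. In particular, the PoS in $\mathbb R^d$, maximized over $n$, is $\Omega(\alpha^{(d-1)/(d+1)})$.*

*Proof.* In this range, $n\ge\alpha$ and $n/\alpha\ge\alpha n^{-1/d}$. Combine Theorems 4.2 and 4.7. For the last claim, take $n=\lceil\alpha^{2d/(d+1)}\rceil+1$. ∎

So the PoS jumps from $1$ on the line to $\Omega(\alpha^{1/3})$ in the plane.

*Remark.* Shared locations are not essential here. Spread the agents of $t$ and $h$ over two segments of length $\eta$ that start at these sites, with the second pointing away from $t$. In Lemma 4.4, join each group by the path along its segment, with every edge owned by the endpoint nearer to $u$ in the tree. Each owner still buys the shortest possible edges and has exact distances to all her descendants. New edges within a segment are useless, those within $X$ are evaluated as before, and all others were strictly unprofitable. In Lemma 4.5, each group has network diameter at most $(\alpha+1)\eta$, and all estimates have slack. Both lemmas therefore remain true for small $\eta>0$.

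## 5 Outlook: The Price of Stability on a Metric Host Network

Without a bound on the dimension, the same gadget gives the exact value of the PoS. Here the suprema also range over $n$.

**Theorem 5.1.** *Let $\alpha\ge10^6$. The PoS over all metric instances is exactly $\frac{\alpha+2}2$. Over Euclidean instances of unrestricted dimension, it lies between $\frac{\alpha+1}2$ and $\frac{\alpha+2}2$.*

*Proof.* The upper bounds follow from the bound $\frac{\alpha+2}2$ on the metric PoA [3].

For the lower bounds, let $X$ be a cloud whose points have pairwise distance at least $\delta$. Let $X'\subseteq X$ consist of $M$ agents, each at distance at least $L$ from every site. We keep $\alpha$, $\delta$ and $L$ fixed and let $M\to\infty$. A NE exists by Lemma 4.4. Let $G$ be any NE.

By Corollary 4.6 and (C3), every agent of $X$ has fewer than $\alpha$ neighbors in $X$. A path of length less than $2L$ between two agents of $X'$ avoids $Q$, so it has at most $2L/\delta$ edges, all inside $X$. Hence each agent of $X'$ has at most $\alpha^{2L/\delta+1}$ agents of $X'$ at network distance less than $2L$. This number does not depend on $M$, so
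$$\mathrm{SC}(G)\ge(2L-o(1))M^2.\tag{2}$$

*Metric instances.* We use the star metric of [3]. Let $\delta=2000/\alpha$ and $L=1000+\delta=(\alpha+2)\delta/2$. Let $X=X'\cup\{c\}$. For all distinct $x,y\in X'$ and every site $p$, set
$$w(c,x)=\delta,\qquad w(x,y)=2\delta,\qquad w(p,c)=1000,\qquad w(p,x)=L.$$
This is a metric, and (C1)–(C3) hold for large $M$. Condition (C4) holds because $1000+L=(\alpha+1)\delta$ and $2L\le2(\alpha+1)\delta$. The star centered at $c$ costs $2\delta M^2+O(M)$. By (2), the ratio is at least $L/\delta-o(1)=\frac{\alpha+2}2-o(1)$.

*Euclidean instances.* Let $\delta=2000/(\alpha+1)$ and $L=1000$. In $\mathbb R^{M+2}$, consider the subspace through $t$ orthogonal to the plane of the gadget. In it, let $X=X'$ be a regular simplex with side $\delta$ whose $M$ vertices all have distance $1000$ from $t$. Then
$$w(p,x)=\sqrt{10^6+w(p,t)^2}\in[1000,\,1000.3]$$
for every site $p$ and every $x\in X$, so (C1)–(C4) hold for large $M$. A star centered in $X$ costs at most $2\delta M^2+O(M)$. By (2), the ratio is at least $L/\delta-o(1)=\frac{\alpha+1}2-o(1)$. ∎

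For arbitrary, possibly non-metric, edge lengths, the PoA is at most $2(\alpha+1)$ [8]. So the PoS is $\Theta(\alpha)$ in that setting as well.

## 6 Conclusion

Geometry does limit the cost of selfishness, and Theorem 4.2 says by how much. Choosing the equilibrium, on the other hand, gives no asymptotic improvement in the worst case. This holds for general metrics, and for large networks in every Euclidean dimension $d\ge2$. A designer who wants a constant-factor guarantee on all instances must therefore relax exact stability, as Friedemann et al. [8] proposed.

Three questions remain. First, for fixed $d\ge2$ we have determined the order of the PoS when $n\le\sqrt\alpha/2$ and when $n\ge\alpha^{2d/(d+1)}$, but not in between. Its maximum over $n$ lies between $\Omega(\alpha^{(d-1)/(d+1)})$ and $O(\alpha^{2d/(2d+1)})$. Second, we do not know the exact metric PoS for small $\alpha$. Third, our hardness proof for the social optimum does not cover the plane.
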